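# A counting proof of the tight bound on the sensitivity of LZ77 under $k$ edits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inenaga proved that $k\ge2$ edits turn a string with $z$ LZ77 phrases into one with at most $3z+3k-6$ phrases, and that this bound is attained for every $k$. We give a simpler, self-contained proof of both statements. Earlier proofs of bounds of this kind are amortized analyses that follow a changing structure through the text. We instead count the phrases of the edited string directly. The only tool is that pairwise disjoint intervals, each containing one of $m$ given points, number at most $m$.

## 1. Introduction

Let $z(S)$ be the number of phrases in the self-referencing LZ77 factorization of a string $S$ [5, 6]. An *edit* inserts, deletes or substitutes one letter.

Akagi, Funakoshi and Inenaga [1] showed that one edit can at most double $z$, and that the factor 2 is tight. Bathie, Huber, Lagarde and Zemmari [2] proved $z(T')\le 3z(T)+4k$ when $T'$ arises from $T$ by $k$ substitutions, and showed that the coefficient 3 cannot be lowered. Inenaga [3] then found the exact bound.

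**Theorem** (Inenaga [3]). *Let $k\ge2$ be an integer.*

**(a)** *If $T$ is nonempty and $T'$ is obtained from $T$ by at most $k$ edits, then*
$$z(T')\le 3z(T)+3k-6.$$

**(b)** *Equality holds for some strings $T,T'$ over an alphabet of size $O(k)$ whose Hamming distance and edit distance are both exactly $k$.*

**Previous proofs.** The proof in [2] defines a jump function for each prefix of the edited text and uses its depth as a potential. The proof in [3], to my knowledge the only previous proof of the theorem, constructs an auxiliary factorization of $T'$. It maintains a set of "breaks", which it updates as it passes through the phrases of $T$. It shows that the updates preserve a soundness invariant, amortizes removed breaks against inserted ones, and then applies the optimality of greedy parsing. For (b), it computes the greedy parse of an example exactly, using a lemma on runs, seven inequalities between parameters, and a separate example for $k=2$.

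**What is new.** The contribution of this paper is a simpler proof of the whole theorem.

- For (a), we shift each relevant phrase of $T'$ back to the place from which $T$ copied it. We classify it by the *most recent earlier source that it meets* there. This definition makes the shifted phrases of each class disjoint, so the pigeonhole principle bounds each class. The proof needs no auxiliary factorization, invariant, potential or induction, and it does not use greedy optimality.
- For (b), we list enough disjoint leftmost occurrences in $T'$ and never compute its parse. The run lengths can then be consecutive integers, and one family covers every $k\ge2$.

The final tally in (a), including the special role of the first two phrases and the last one, agrees with that of [3]. The shape of the example in (b) is taken from [3], and a header serving as a common source already appears in [2]. No result of these papers is used.

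## 2. Definitions

A nonempty substring $S[p..q]$, considered at its position, is *new* if it has no occurrence in $S$ that starts before $p$. Occurrences may overlap.

The *LZ77 factorization* cuts $S$ into *phrases* from left to right. Each phrase is the shortest prefix of the remaining suffix that is new in $S$, or the whole remaining suffix if there is no such prefix. Equivalently, a phrase is the longest prefix that occurs earlier, followed by one more letter if any is left. This is the convention of [2, 3]. The first phrase is a single letter.

Two facts are immediate from the definition.

**(F1)** Every phrase except possibly the last is new.

**(F2)** Every phrase, with its last letter removed, is empty or has an occurrence starting earlier.

## 3. The upper bound

Let $n=|T|$ and $z=z(T)$, and let $1=r_1<\dots<r_z=n$ be the last positions of the phrases of $T$. For $2\le i\le z$, let $I_i$ be the open real interval $(r_{i-1},r_i)$. By (F2) there is an integer $\delta_i\ge1$ such that
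$$T[x-\delta_i]=T[x]\qquad\text{for every integer }x\in I_i. \tag{1}$$
If $I_i$ contains no integer, take $\delta_i=1$.

Place the letters of $T$ at the points $1,\dots,n$ of the real line, and perform the edits without moving any letter. A substitution changes the letter at a point, a deletion vacates a point, and an insertion puts its letter at a suitable unused non-integer point. Let $E$ be the set of points where edits take place. Then $|E|\le k$, and $T$ and $T'$ spell the same word on any interval that avoids $E$.

### Clean phrases and their shadows

Identify each phrase of $T'$ with the closed interval from its first letter to its last, except that the final phrase is extended to $+\infty$. These intervals are pairwise disjoint. So at most $z+k$ of them meet $\{r_1,\dots,r_z\}\cup E$. Call the others *clean*.

The final phrase is not clean, because it either contains $r_z=n$ or starts at an inserted letter. Hence every clean phrase $Q$ is new in $T'$, by (F1). Its endpoints are unedited positions of $T$ and it contains no $r_i$, so $Q\subset I_i$ for exactly one $i\ge2$.

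A *copy* of a clean phrase $Q$ is an integer translate of $Q$ on which $T$ spells the same word as on $Q$. Then:

> $(\ast)$ Every copy of $Q$ that starts before $Q$ contains a point of $E$.

Indeed, a copy avoiding $E$ would be an earlier occurrence of the phrase $Q$ in $T'$.

The *shadow* of a clean phrase $Q\subset I_i$ is the interval $Q^*=Q-\delta_i$. By (1), it is a copy of $Q$ that starts before $Q$.

### Classes

For $3\le i\le z$, let $S_i=I_i-\delta_i$ be the *source* of the $i$th phrase of $T$. Put $S_1=S_2=\mathbb R$. Thus $Q^*\subset S_i$ for every clean phrase $Q\subset I_i$. Define its class by
$$\operatorname{class}(Q)=\max\{\,j<i:\ Q^*\cap S_j\ne\emptyset\,\}\ \in\{1,\dots,z-1\}.$$

**Distinct phrases of the same class have disjoint shadows.** To see this, let $P\subset I_h$ and $Q\subset I_i$ be distinct clean phrases whose shadows meet, with $h\le i$. Disjoint intervals stay disjoint under a common shift, so $h<i$. Since $Q^*$ meets $P^*\subset S_h$, we get
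$$\operatorname{class}(Q)\ge h>\operatorname{class}(P).$$

### Counting

We now bound the size of each class.

1. *Every class has at most $k$ members.* Their shadows are disjoint, and each contains a point of $E$ by $(\ast)$.

2. *Class $1$ has at most $|E\cap(-\infty,r_2)|$ members.* Since $S_2=\mathbb R$, its members lie in $I_2$. So the shadows counted in item 1 lie to the left of $r_2$.

3. *Class $j\ge3$ has at most $2+|E\cap I_j|$ members.* Their shadows are disjoint and meet the interval $S_j$. At most two of them contain an endpoint of $S_j$. Every other shadow $Q^*$ lies inside $S_j$, so by (1) the interval $Q^*+\delta_j$ is a copy of $Q$ inside $I_j$. It starts before $Q$, because $Q\subset I_i$ with $i>j$. These copies are disjoint, and by $(\ast)$ each contains a point of $E\cap I_j$.

Suppose $z\ge3$. The intervals $(-\infty,r_2),I_3,\dots,I_{z-1}$ are disjoint, so together they contain at most $k$ points of $E$. Therefore
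$$z(T')\ \le\ \underbrace{z+k}_{\text{not clean}}\ +\ \underbrace{k}_{\text{class }2}\ +\ \underbrace{k+2(z-3)}_{\text{other classes}}\ =\ 3z+3k-6 .$$

If $z\le2$, item 1 suffices. There are $z-1$ classes, so
$$z(T')\le z+k+(z-1)k=3z+3k-6-(3-z)(k-2),$$
which is at most $3z+3k-6$ because $k\ge2$. This proves (a). ∎

## 4. Equality

By (F2), every new substring contains the last position of some phrase. This observation is standard; see for example [4]. Consequently, **a string with $m$ pairwise disjoint new substrings has at least $m$ phrases.**

### The strings

Take $2k+1$ distinct letters $a,d,\#,b_1,\dots,b_k,c_3,\dots,c_k$. Lists indexed from $3$ to $k$ are empty when $k=2$. A *run* is a maximal block of $a$'s. Let
$$s_1s_2\cdots s_N=(b_1b_2\,d)\,(b_3\,d\,c_3)\cdots(b_k\,d\,c_k),\qquad N=3k-3,$$
and put runs of consecutive lengths in front of these letters:
$$Y=a^{2N+1}s_1\;a^{2N+2}s_2\;\cdots\;a^{3N}s_N .$$
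Let $X$ be $Y$ with every $b_i$ replaced by $a$, and set
$$T=XX\#,\qquad T'=YX\#.$$
For example, when $k=3$,
$$Y=a^{13}b_1\,a^{14}b_2\,a^{15}d\;a^{16}b_3\,a^{17}d\,a^{18}c_3,\qquad X=a^{44}d\;a^{34}d\,a^{18}c_3 .$$

The Hamming distance between $T$ and $T'$ is $k$. So is the edit distance, because $T'$ contains $k$ distinct letters absent from $T$ and each edit introduces at most one.

In $X$, the first three runs of $Y$ merge into one of length $6N+8$, and the two runs around each later $b_i$ merge. Writing $u=3N+4$, we have
$$X=a^{2u}d\;X_3\cdots X_k,\qquad X_i=a^{p_i}d\,a^{q_i}c_i,$$
where, for $3\le i\le k$,
$$p_i\le 6N<2u,\qquad q_i\le 3N<4N+10=p_3. \tag{2}$$

### The string $T$ has $k+1$ phrases

Consider the factorization
$$T=a\mid a^{2u-1}d\mid X_3\mid\cdots\mid X_k\mid X\#.$$
Each piece ends with the first occurrence of a letter, so it is new. Without that letter, each piece is empty or occurs earlier. This is clear for the first two pieces and the last one. For $X_i$, (2) shows that $a^{p_i}d\,a^{q_i}$ occurs around the first $d$ of $T$. Hence these pieces are the LZ77 phrases, and $z(T)=k+1$.

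### The string $T'$ has at least $6k-3$ phrases

Write $T'=Y\cdot a^u\cdot a^ud\cdot X_3\cdots X_k\cdot\#$. The following substrings are pairwise disjoint and new.

| Substrings | Number | Why they are new |
|---|---|---|
| The runs of $Y$, and the piece $a^u$ after $Y$ | $N+1$ | Each starts a run and is longer than every earlier run. |
| The first occurrence of each letter other than $a$ | $2k$ | They are first occurrences. All but $\#$ lie in $Y$. |
| The piece $a^ud$ | $1$ | Every earlier $d$ follows a run of length at most $3N<u$. |
| The pieces $X_3,\dots,X_k$ | $k-2$ | The only earlier $c_i$ is in $Y$. The substring ending there with the same length as $X_i$ contains $b_i$. |

Their total number is $N+3k=6k-3$. Hence
$$z(T')\ge 6k-3=3z(T)+3k-6,$$
and (a) gives equality. This proves (b). ∎

## 5. Two by-products

**One edit.** Item 1 of Section 3 gives $z(T')\le z+k+(z-1)k=(k+1)z$ without assuming $k\ge2$. For $k=1$ this is the bound $z(T')\le2z(T)$ of [1].

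**Equality for all large $z$.** For $k\ge3$, the examples in [3] have $z(T)=k+1$. In fact equality is attained for every value $z(T)=k+1+t$ with $t\ge0$. Append $(d\,c_{k+1})\cdots(d\,c_{k+t})$ to the word $s_1s_2\cdots$, using $t$ further letters, and repeat the construction with $N=3k-3+2t$. Then $X$ gains $t$ blocks $X_i$, and all blocks satisfy (2), so $z(T)=k+1+t$. The first row of the table gains $2t$ substrings, the second gains $t$, and the other two rows remain valid. Thus $z(T')\ge6k-3+3t=3z(T)+3k-6$, and (a) again gives equality.
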